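# The Langlands–Jacquet transfer modulo ℓ is not effective up to sign

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dat constructed a transfer from the Grothendieck group of ℓ-modular representations of a $p$-adic $\mathrm{GL}_d$ to that of its anisotropic inner form. He asked whether it sends irreducible representations to effective ones, up to sign. We show that this holds for all $d$ only when the residue cardinality $q$ is $1$ modulo ℓ. In every other case we construct irreducible representations whose transfer is the difference of two distinct irreducibles. When the prime-to-ℓ part of $d$ is large, this gives an exact criterion: effectivity fails if and only if $q\not\equiv1$ and $q^d\equiv1$ modulo ℓ.

## 1. Statement of results

Let $K$ be a non-archimedean local field whose residue field has characteristic $p$ and cardinality $q$. Put $G_d=\mathrm{GL}_d(K)$, and let $D$ be a central division $K$-algebra of dimension $d^2$. Representations are smooth, with coefficients in $\overline{\mathbb F}_\ell$, where $\ell\ne p$. We write $\nu$ for the absolute value of the determinant or of the reduced norm, and $o$ for the order of $q$ modulo $\ell$.

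### 1.1 Reminders on the transfer modulo ℓ

**1.1.1 *The transfer.*** Dat [D1, 1.2.3] proved that the classical Langlands–Jacquet transfer reduces to a homomorphism of Grothendieck groups
$$\mathrm{LJ}:\mathcal R(G_d)\longrightarrow\mathcal R(D^\times).$$
It commutes with twisting by $\nu$ and kills proper parabolic inductions.

For $\rho$ supercuspidal, let $\delta_n(\rho)$ be the superSpeh representation attached to the segment $(\rho,\rho\nu,\dots,\rho\nu^{n-1})$. Up to sign, LJ is a bijection from the superSpeh representations of $G_d$ to the irreducible representations of $D^\times$ [D1, 3.1.4]. Mínguez and Sécherre [MS3] have extended the transfer to all inner forms of $G_d$. It also has a virtual realization in the cohomology of the Lubin–Tate tower [D2].

**1.1.2 *Effectivity.*** In characteristic zero, an irreducible representation transfers to zero or to plus or minus an irreducible. Dat proposed the following modular substitute [D1, 1.2.3].

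**Question.** *If $\pi$ is irreducible, is one of $\pm\mathrm{LJ}[\pi]$ the class of a representation?*

He answered it affirmatively when $o=1$, when $o\nmid d$, and when $o=d$ [D1, 3.2.5]. We know of no later work that decides the remaining cases.

### 1.2 Failure of effectivity

**1.2.1 *Supercuspidal lines.*** Let $\rho$ be a supercuspidal representation of $G_m$, and let $e$ be the number of isomorphism classes among the $\rho\nu^i$. If $e=1$, every irreducible representation with supercuspidal support on this line transfers to a multiple of an irreducible [D1, 3.2.1]. Every other line contains counterexamples.

**Theorem.** *Suppose $e>1$. Let $k\ge14\ell$ be prime to $\ell$, put $d=mek$, and let $\tau$ be the irreducible representation of $D^\times$ corresponding to $\delta_{ek}(\rho)$. For any $i\not\equiv j\pmod e$, there is an irreducible representation $\pi$ of $G_d$, with the same supercuspidal support as $\delta_{ek}(\rho)$, such that*
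$$\mathrm{LJ}[\pi]=[\tau\nu^i]-[\tau\nu^j]\neq0 .$$
*If $\ell\ge5$, the same holds for $k=3\ell+1$.*

For example, $\mathrm{GL}_{32}(\mathbb Q_{19})$ has an irreducible $\overline{\mathbb F}_5$-representation whose transfer is $[1]-[\nu]$. The theorem is proved in 4.2. It implies that a cohomological realization of LJ cannot always be concentrated in degrees of one parity.

**1.2.2 *The criterion.*** The next statement is proved in 4.3.

**Corollary.**

1. *Question 1.1.2 has a positive answer for all $d$ if and only if $q\equiv1\pmod\ell$.*
2. *Suppose the prime-to-$\ell$ part of $d$ is at least $14\ell o$. Then it has a positive answer for $G_d$ if and only if $o=1$ or $o\nmid d$.*

We do not settle every individual $d$. In particular, the range $\ell>d$, which Dat relates to Kazhdan–Lusztig polynomials in [D1, 3.2.6], remains open.

**1.2.3 *Method.*** The class $\mathrm{LJ}[\pi]$ is given by the linear part of the polynomial expressing $[\pi]$ in superSpeh representations. We show that Jacquet modules determine this linear part when the multisegment of $\pi$ contains a long segment. A theorem of Maksimau [Mak] then reduces the problem to the finite Hecke algebra with parameter $-1$. There we treat two families of three-part partitions by means of the modular branching rules.

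Decomposition numbers for three-part partitions have been studied extensively, see for instance [JW] and [P], and we claim no novelty for individual multiplicities. Our choice of partitions was guided by the billiards conjecture of Lusztig and Williamson [LW]. The proofs do not use that conjecture.

## 2. Formal characters and Grothendieck groups

Since $e$ divides $\ell-1$, we assume from now on that $2\le e<\ell$. In particular, $\ell$ is odd.

### 2.1 Linear terms

**2.1.1 *The ring of segments.*** Let $\mathcal P_e$ be the polynomial ring over $\mathbb Z$ in variables $Z_{ij}$, for integers $i<j$, with the identifications $Z_{i+e,j+e}=Z_{ij}$. Put $Z_{ii}=1$, and $Z_{ij}=0$ for $j<i$. The *degree* of $Z_{ij}$ is $j-i$. Its *content* is the multiset $\{i,\dots,j-1\}$ of elements of $\mathbb Z/e$. For $f$ homogeneous of degree $n$, let $a_i(f)$ be the coefficient of $Z_{i,i+n}$.

Let $\operatorname{ch}$ be the homomorphism from $\mathcal P_e$ to the shuffle algebra of words in $\mathbb Z/e$ that sends $Z_{ij}$ to $(i,\dots,j-1)$.

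For $i<j$, define a derivation $\partial_{ij}$ by $\partial_{ij}Z_{ir}=Z_{jr}$, and $\partial_{ij}Z_{i'r}=0$ if $i'\not\equiv i$. Put $\partial_i=\partial_{i,i+1}$. If $f$ has degree $n$, the coefficient of $(i_1,\dots,i_n)$ in $\operatorname{ch}f$ is $\partial_{i_n}\cdots\partial_{i_1}f$.

**2.1.2 Lemma.** *The $\mathbb Q$-algebra generated by the $\partial_i$ contains $\partial_{il}$ when $l\not\equiv i$, and $\partial_{il}-\partial_{i+1,l+1}$ when $l\equiv i$.*

*Proof.* Evaluation on the variables gives, for $i<j<l$,
$$[\partial_{jl},\partial_{ij}]=\begin{cases}\partial_{il}&\text{if }l\not\equiv i,\\ \partial_{il}-\partial_{j,j+l-i}&\text{if }l\equiv i.\end{cases}\tag{1}$$
We use induction on $l-i$, the case $l-i=1$ being clear. If $l\not\equiv i+1$, apply (1) with $j=i+1$. If $l\equiv i+1$, use $[\partial_{i+1,l}-\partial_{i,l-1},\partial_i]=2\partial_{il}$. ∎

**2.1.3 *Long polynomials.*** Fix integers $h\le k<2h$. A homogeneous $f\in\mathcal P_e$ of degree $ek$ is *long* if each of its monomials contains a variable of degree at least $eh$.

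**Lemma.** *Let $f$ be homogeneous of degree $n=ek$.*

1. *The differences $a_i(f)-a_{i+1}(f)$ depend only on $\operatorname{ch}f$.*
2. *If $f$ is long, then $a_i(f)=\partial_{j,i+n}\partial_{ij}f$, where $j=i+eh-1$. Hence two long polynomials with the same character have the same coefficients $a_i$.*

*Proof.* We have $a_i(f)=\partial_{i,i+n}f$, so (1) follows from 2.1.2.

The number $\partial_{j,i+n}\partial_{ij}f$ is $a_i(f)$ plus the coefficient of $Z_{ij}Z_{j,i+n}$. These two variables have degrees $eh-1$ and $ek-eh+1$, both less than $eh$. So their product does not occur in a long polynomial. Since $j\not\equiv i$, Lemma 2.1.2 applies to both derivations. ∎

**2.1.4 *Stretching.*** Fix $0<b<e$. Define $s:\mathbb Z\to\mathbb Z$ by $s(2r)=er$ and $s(2r+1)=er+b$. Let $\iota:\mathcal P_2\to\mathcal P_e$ send $Z_{ij}$ to $Z_{s(i),s(j)}$. On words, let $\iota$ replace $0$ by the block $(0,\dots,b-1)$ and $1$ by the block $(b,\dots,e-1)$.

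A word in $\mathbb Z/e$ is *ordered* if, for every $u\not\equiv0,b$, each of its prefixes contains $u$ at most as often as $u-1$.

**Lemma.** *Let $f\in\mathcal P_e$ and $g\in\mathcal P_2$ be long, and suppose each monomial of $f$ has every letter $k$ times in its content. Assume that $\operatorname{ch}f$ is supported on ordered words, and that for every $w$ the coefficient of $\iota(w)$ in $\operatorname{ch}f$ equals that of $w$ in $\operatorname{ch}g$. Then*
$$a_0(f)=a_0(g),\qquad a_b(f)=a_1(g),\qquad a_u(f)=0\quad(u\not\equiv0,b).$$

*Proof.* Let $u\not\equiv0,b$ and $j=u+eh-1$. By 2.1.2, $\partial_{uj}$ is a combination of products of the $\partial_i$ of content $\{u,\dots,j-1\}$. This multiset contains $u$ once more than $u-1$. So $a_u(f)=\partial_{j,u+ek}\partial_{uj}f$ involves only coefficients of words that are not ordered, and it vanishes.

Let $\kappa:\mathcal P_e\to\mathcal P_2$ be the left inverse of $\iota$ that kills all variables outside the image of $\iota$. Evaluation on variables shows that
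$$\kappa\circ\partial_{s(i),s(i+1)}=\partial_i\circ\kappa .$$
By (1), $\partial_{s(i),s(i+1)}$ is an iterated commutator. It equals $\partial_{s(i+1)-1}\cdots\partial_{s(i)}$ plus a signed sum of products of the same factors in other orders. A word obtained from $\iota(w)$ by nontrivially permuting letters inside blocks is not ordered, as one sees at the first permuted block.

Therefore the coefficient of $w$ in $\operatorname{ch}\kappa f$ is that of $\iota(w)$ in $\operatorname{ch}f$. Thus $\operatorname{ch}\kappa f=\operatorname{ch}g$. Since $\kappa f$ is long, 2.1.3 gives the result. ∎

### 2.2 Modules over Hecke algebras

**2.2.1 *Affine Hecke algebras.*** Let $\zeta\in\overline{\mathbb F}_\ell^\times$ have order $r$, where $2\le r\le e$. By an *$r$-module* we mean a finite-dimensional module over an affine Hecke algebra of type $\mathrm{GL}_n$ with parameter $\zeta$, on which the Bernstein generators have eigenvalues in $\zeta^{\mathbb Z}$. The dimensions of its generalized weight spaces define its character, a sum of words in $\mathbb Z/r$.

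By [BK] and [R], $r$-modules are the same as finite-dimensional nilpotent modules over the KLR algebra of the cyclic quiver with $r$ vertices. The characters of the simple modules are linearly independent, and induction corresponds to the shuffle product [KL]. Each word $(i,\dots,j-1)$ is the character of a one-dimensional module. So each monomial $Y\in\mathcal P_r$ gives an induced module $M(Y)$ with character $\operatorname{ch}Y$.

**2.2.2 *Specht modules.*** Let $H_n(\xi)$ be the finite Hecke algebra of $\mathfrak S_n$ over $\overline{\mathbb F}_\ell$, with $\xi=\pm1$. The residue of the node in row $r$ and column $c$ is $c-r$. Residues and regularity of partitions are taken modulo $2$ if $\xi=-1$, and modulo $\ell$ if $\xi=1$.

We use the Specht modules $S^\lambda$ of [J1] and [DJ], so that $S^{(n)}$ is the trivial module $\mathbf 1$. For regular $\lambda$, the head $L^\lambda$ of $S^\lambda$ is simple. The other composition factors are $L^\mu$ with $\mu\rhd\lambda$. Thus the $[S^\lambda]$ with $\lambda$ regular form a basis of the Grothendieck group, which we call the *Specht basis*.

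Take $\xi=-1$. The Jucys–Murphy elements make every $H_n(-1)$-module a $2$-module. The character of $S^\lambda$ is the sum of the residue sequences of the standard $\lambda$-tableaux. It is also the character of
$$s_\lambda=\det\bigl(Z_{1-i,\ \lambda_j-j+1}\bigr)_{i,j}\in\mathcal P_2 ,$$
because deleting a final letter $i$ acts on both characters by removing an $i$-node from $\lambda$ in all possible ways.

Expansion along the first column gives two properties of $s_\lambda$.

- Every monomial of $s_\lambda$ contains a variable of degree at least $\lambda_1$.
- The linear part of $s_\lambda$ is $(-1)^rZ_{-r,n-r}$ if $\lambda=(n-r,1^r)$, and is zero if $\lambda$ is not a hook.

For even $n$, it follows that $a_0(s_\lambda)-a_1(s_\lambda)$ is $1$ for hooks and $0$ otherwise. By 2.1.3(1) we obtain:

(∗) *If a class for $H_{2k}(-1)$ is written as a combination of Specht modules, regular or not, then the sum of the coefficients of the hooks depends only on the class.*

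Finally, let $Y_\lambda=\prod_iZ_{1-i,\lambda_i-i+1}$. The dual of $S^\lambda$ is generated by the Murphy vector of the row-reading tableau. This vector is an eigenvector for the row stabilizer and for the Jucys–Murphy elements [Mat, Ch. 3]. Hence $L^\lambda$ is a composition factor of $M(Y_\lambda)$.

**2.2.3 Lemma.** *For $2$-regular $\lambda$, the $e$-module $M(\iota Y_\lambda)$ has a composition factor $L$ such that, for every $w$, the coefficient of $\iota(w)$ in $\operatorname{ch}L$ equals that of $w$ in $\operatorname{ch}L^\lambda$. The character of $L$ is supported on ordered words.*

*Proof.* Split one vertex of a cyclic quiver with $r\ge2$ vertices into two consecutive vertices $u',u''$. Let $R_\alpha$ be a KLR algebra of the first quiver, and $R_{\bar\alpha}$ the algebra of the second quiver for the corresponding dimension vector. Let $\mathbf e\in R_{\bar\alpha}$ be the sum of the idempotents of the words in which each $u'$ is immediately followed by $u''$. Let $I$ be the ideal generated by the idempotents of the words having a prefix with more letters $u''$ than $u'$.

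The main theorem of [Mak] is an isomorphism
$$R_\alpha\simeq\mathbf e\,(R_{\bar\alpha}/I)\,\mathbf e .$$
It sends the idempotent of a word to that of the split word, and polynomial generators to polynomial generators. So $X\mapsto\mathbf eX$ is an exact functor from $(r+1)$-modules of dimension vector $\bar\alpha$ killed by $I$ to $r$-modules. It sends simple modules to simple modules or to zero.

Let $Y\in\mathcal P_r$ be a monomial, and let $\bar Y$ be obtained by splitting its segments. Then $I$ kills $M(\bar Y)$. A shuffle of split words in which each $u'$ is immediately followed by $u''$ comes from a shuffle of the original words. Hence $\mathbf eM(\bar Y)$ and $M(Y)$ have the same character. By linear independence of characters, every composition factor of $M(Y)$ is $\mathbf eX$ for a composition factor $X$ of $M(\bar Y)$.

The map $\iota$ is a composite of $e-2$ such splittings, which gives $L$. The last assertion holds because shuffles of ordered words are ordered. ∎

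### 2.3 Representations of $G_d$

**2.3.1 *Classification and types.*** Let $\rho$ and $e$ be as in 1.2.1. Send $Z_{ij}$ to $[\delta_{j-i}(\rho\nu^i)]$, and products to parabolic inductions. Write $\pi(Y)$ for the induced representation attached to a monomial $Y$. By the geometric lemma, $\operatorname{ch}$ becomes the semisimplified Jacquet module for the Levi subgroup $G_m\times\dots\times G_m$, the letter $i$ standing for $\rho\nu^i$. We use two known facts.

(a) *If $\pi$ is an irreducible subquotient of $\pi(Y)$, then $[\pi]$ is an integral combination of classes $[\pi(Y')]$, where $Y'$ has the same content as $Y$, and its longest segment is at least as long as that of $Y$.*

This follows from the uniqueness of supercuspidal support and the triangularity of the Vignéras classification with respect to Whittaker partitions; see [V2, V], [MS2] and [D1, 2.2.5–2.2.6]. Indeed, the number of parts of the Whittaker partition of a multisegment is the length of its longest segment. This number cannot decrease when the partition decreases in the dominance order.

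(b) *The irreducible representations on this line with nonzero character are in bijection with the simple $e$-modules, and the bijection preserves characters.*

This is the correspondence given by simple types, together with its compatibility with Jacquet functors; see [V2, II and IV] and [MS1, §4]. The Hecke parameter attached to $\rho$ has order $e$. When $\rho$ is the trivial character of $G_1$, the bijection is given by Iwahori invariants.

**2.3.2 *Reduction to the parameter $-1$.*** Call a $2$-regular partition $\lambda$ of $2k$ *mixed* if:

- $\lambda_1\ge2h>k$ for some integer $h$;
- both $[S^{(2k)}]$ and $[S^{(2k-1,1)}]$ have coefficient $1$ when $[L^\lambda]$ is written in the Specht basis of $H_{2k}(-1)$.

**Proposition.** *If $2k$ has a mixed partition, then for each $0<b<e$ there is an irreducible representation $\pi$, with the supercuspidal support of $\delta_{ek}(\rho)$, such that*
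$$[\pi]\equiv[\delta_{ek}(\rho)]-[\delta_{ek}(\rho\nu^b)]$$
*modulo proper parabolic inductions.*

*Proof.* Let $\lambda$ be mixed. In the expansion of $[L^\lambda]$, replace each $[S^\mu]$ by $s_\mu$. This gives $g\in\mathcal P_2$ with $\operatorname{ch}g=\operatorname{ch}L^\lambda$. All these $\mu$ dominate $\lambda$, so $g$ is long. The only $2$-regular hooks are $(2k)$ and $(2k-1,1)$, so $a_0(g)=1$ and $a_1(g)=-1$.

Take $L$ as in 2.2.3, and let $\pi$ correspond to it under (b). Since $\pi(\iota Y_\lambda)$ and $M(\iota Y_\lambda)$ have the same character, linear independence shows that $\pi$ is a subquotient of $\pi(\iota Y_\lambda)$.

The partition $\lambda$ lies in the block of $(2k)$, so the content of $\iota Y_\lambda$ has each letter $k$ times. Its first segment has length $s(\lambda_1)\ge eh$. By (a), the class $[\pi]$ is represented by a long polynomial $f$ of that content. Now apply Lemma 2.1.4 to $f$ and $g$. ∎

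## 3. Construction of mixed partitions

### 3.1 Branching rules and two-part partitions

**3.1.1 *Reminders.*** Let $\xi=\pm1$, and write $\operatorname{ind}_i$ and $\operatorname{res}_i$ for the exact functors of $i$-induction and $i$-restriction. They commute with duality, and simple modules are self-dual. For integers $v,u\ge0$, write $v\succeq u$ if each nonzero base-$\ell$ digit of $u$ equals the corresponding digit of $v$.

(H1) *Specht modules* ([J1], [DJ]). On classes of Specht modules, $\operatorname{ind}_i$ and $\operatorname{res}_i$ add and remove an $i$-node in all possible ways. The module $\operatorname{ind}_iS^\lambda$ has a corresponding Specht filtration, in which the lowest addable $i$-node gives a submodule.

(H2) *Simple modules* ([K], [Br], [CR, 5.20]). List the addable and removable $i$-nodes of a regular $\lambda$ from top to bottom. Repeatedly cancel an addable node immediately followed by a removable one. Suppose $\varepsilon_i(\lambda)$ removable and $\varphi_i(\lambda)$ addable nodes remain.

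If $\varphi_i(\lambda)=0$, then $\operatorname{ind}_iL^\lambda=0$. Otherwise, add the highest remaining addable node to get $\mu$. Then $L^\mu$ occurs $\varphi_i(\lambda)$ times in $\operatorname{ind}_iL^\lambda$, and all other composition factors have $\varphi_i<\varphi_i(\lambda)-1$. The same statements hold for $\operatorname{res}_i$, with $\varepsilon_i$ and the lowest remaining removable node.

(H3) *James's formula* ([J1, 24.15], [J2, 20.6]). Let $z\ge w$, and put $v=n-2w+1$ and $u=z-w$. The multiplicity $[S^{(n-z,z)}:L^{(n-w,w)}]$ is $0$ or $1$.

- For $\xi=1$, it is $1$ exactly when $v\succeq u$.
- For $\xi=-1$, it is $1$ exactly when $\lfloor v/2\rfloor\succeq\lfloor u/2\rfloor$ and either $u$ is even or $v$ is odd.

(H4) *The Steinberg block* ([Do, §§3.4, 4.4]). For $\chi$ with at most three parts, put $\hat\chi=(2\chi_1+2,2\chi_2+1,2\chi_3)$. These are exactly the partitions with at most three parts and $2$-core $(2,1)$, and they are $2$-regular. For $\ell$-regular $\chi'$ with at most three parts,
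$$[S^{\hat\chi}:L^{\hat\chi'}]_{\xi=-1}=[S^\chi:L^{\chi'}]_{\xi=1}.$$
This is the Schur–Weyl translation of the formula $T(\hat\chi')=\mathrm{St}\otimes T(\chi')^{\mathrm{Fr}}$ for tilting modules of quantum $\mathrm{GL}_3$.

**3.1.2 *Inverting James's formula.*** Let $x>y\ge0$ and $N=x+y$. For $\xi=1$, define integers $c_z$ by
$$[L^{(x-1,y)}]=\sum_{z=0}^y c_z\,[S^{(N-1-z,z)}],$$
and put $c_z=0$ for $z>y$.

**Lemma.** *For $0\le r\le y$, the sum $\sum_{z\ge r}c_z$ is $1$ if $\ell\nmid\binom{x-r}{y-r}$, and is $0$ otherwise.*

*Proof.* The multiplicities in (H3) are unchanged when $(N,z,w)$ is replaced by $(N-2r,z-r,w-r)$. So we may assume $r=0$.

Consider the linear form that is $1$ on $L^{(N-1-w,w)}$ if $\ell\nmid\binom{N-w}{w}$, and $0$ otherwise. We must show that it is $1$ on every $S^{(N-1-z,z)}$.

Put $v=N-2w$. By Lucas's theorem and (H3), its value counts the $w\le z$ such that the addition $w+v$ has no carry and $v\succeq z-w$. We have
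$$z=w+(z-w),\qquad N-z=w+\bigl(v-(z-w)\bigr).$$
So the two conditions say that, for each $i$, the $i$-th digits of $z$ and $N-z$ are $w_i$ and $w_i+v_i$ in some order. There is exactly one solution: $w$ is the digitwise minimum of $z$ and $N-z$. ∎

**3.1.3 *Adding a third row.*** The next lemma is a standard kind of self-duality argument.

**Lemma.** *Let $\xi=\pm1$, let $i$ be the residue of $-2$, and let $\beta=(\beta_1,\beta_2)$ with $\beta_1>\beta_2\ge2$. Put $\lambda=(\beta_1,\beta_2,1)$. Then $L^\lambda$ occurs exactly once in $\operatorname{ind}_iL^\beta$. Every other composition factor occurs in some $S^\mu$, where $\mu$ is obtained by adding an $i$-node to one of the first two rows of $\beta$.*

*Proof.* Put $X=\operatorname{ind}_iL^\beta$. The kernel of $\operatorname{ind}_iS^\beta\to X$ has as its class a combination of $[S^\mu]$ with $\mu_1>\beta_1$. So it has no factor $L^\lambda$, and $[X:L^\lambda]=1$ by (H1).

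Let $T\subset X$ be the image of the submodule $S^\lambda$. It has simple head $L^\lambda$, and all factors of $X/T$ are of the stated kind.

Since $X$ is self-dual, it has a submodule $T'\simeq(X/T)^*$ with $X/T'\simeq T^*$. The map $T\to X/T'$ is nonzero, because $T'$ has no factor $L^\lambda$. Its image has head and socle $L^\lambda$, which occurs only once, so the image is simple. Hence $\operatorname{rad}T\subset T'$. Finally, $T'$ has the same composition factors as $X/T$. ∎

### 3.2 Two families

**3.2.1 *Admissible pairs.*** Call a pair of positive integers $(x,y)$ *admissible* if
$$x\ge y+2,\qquad \ell\mid x,\qquad y\not\equiv0,1\pmod\ell,\qquad \ell\nmid\binom{x-1}{y-1},\qquad x+y-1\not\succeq y-1 .$$
The last condition forces $y>\ell$. We also have $\ell\mid\binom xy$ and $\ell\nmid\binom{x-2}{y-2}$. Thus Lemma 3.1.2 gives
$$c_0=-1,\qquad c_1=0,\qquad \sum_{z\ge2}c_z=1.\tag{2}$$

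Given $k$, we use the following partitions of $2k$:
$$\begin{aligned}
E_z&=(2k-2z,\,2z)&&(z\ge0),& O_z&=(2k-2z+1,\,2z-1)&&(z\ge1),\\
U_z&=(2k-2z,\,2z-1,\,1)&&(z\ge1),& C_z&=(2k-2z-1,\,2z,\,1)&&(z\ge1),\\
P_z&=(2k-2z-1,\,2z-1,\,2)&&(z\ge2),& Q_z&=(2k-2z,\,2z-2,\,2)&&(z\ge2).
\end{aligned}$$
We also put $B_z=(2k-2z,2z-1)$, a partition of $2k-1$. In Grothendieck groups, a partition stands for the class of its Specht module. Unless stated otherwise, $\xi=-1$.

**3.2.2 Proposition.** *If $(x,y)$ is admissible, then $\lambda=(2x-2,2y-1,1)$ is mixed, with $k=x+y-1$.*

*Proof.* We have $\lambda=U_y$ and $2(x-1)>k$, so we can take $h=x-1$. Write $\langle\mu\rangle$ for the coefficient of $\mu$ in $[L^\lambda]$ in the Specht basis.

Put $\theta_z=1$ if $k\succeq z$, and $\theta_z=0$ otherwise. By (H3),
$$[E_z:\mathbf 1]=[O_{z+1}:\mathbf 1]=\theta_z .$$
Admissibility gives $\theta_{y-1}=0$. Also $\theta_y=0$, because the last digit of $y$ is nonzero and differs from that of $k$.

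*Step 1: the shape of the expansion.* By (H3), the multiplicities among the $B_z$ are those among the partitions $(N-1-z,z)$ of 3.1.2. Hence $[L^{B_y}]=\sum_{z\ge2}c_zB_z$. Lemma 3.1.3 now gives
$$[L^\lambda]=\sum_{z\ge2}c_z\,(O_z+E_z+U_z)-W,\tag{3}$$
where $W$ is a sum of composition factors of $S^{O_y}$ and $S^{E_y}$. In particular, $W$ is a combination of the $E_z$ and $O_z$ with $z\le y$, and $[W:\mathbf 1]=0$.

*Step 2: the coefficient of $O_1$.* The partition $\lambda$ has addable $0$-nodes in rows 1 and 2 and a removable $0$-node in row 3. By (H2),
$$\operatorname{res}_0L^\lambda=0,\qquad \operatorname{ind}_0L^\lambda=L^V,\quad\text{where }V=(2x-1,2y-1,1).$$
The only removable $1$-node of $V$ is in row 2, and the addable $1$-node in row 1 cancels it. So $\operatorname{res}_1\operatorname{ind}_0L^\lambda=0$.

For $z\ge1$, the operator $\operatorname{res}_0$ sends each of $E_z,O_z,U_z$ to $B_z$. With the convention $C_0=0$, the operator $\operatorname{res}_1\operatorname{ind}_0$ acts by
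$$E_z\mapsto C_z,\qquad O_z\mapsto C_{z-1},\qquad U_z\mapsto C_z+C_{z-1}.$$
Both operators kill $E_0$. The $B_z$ and $C_z$ with $1\le z\le y$ are $2$-regular, hence linearly independent. So for $z\ge1$,
$$\langle E_z\rangle+\langle O_z\rangle=-c_z,\qquad \langle E_z\rangle+\langle O_{z+1}\rangle=-c_z-c_{z+1}.\tag{4}$$
Subtracting gives $\langle O_z\rangle=\langle O_{z+1}\rangle+c_{z+1}$. By (2), $\langle O_1\rangle=1$.

*Step 3: the coefficient of $E_0$.* Compute $[W:\mathbf 1]$ from (3), grouping $E_z$ with $O_{z+1}$ and using the second relation in (4). This gives
$$0=-\langle E_0\rangle-\langle O_1\rangle+2\sum_{z\ge1}\theta_z(c_z+c_{z+1}).\tag{5}$$

To evaluate the sum, restrict the $\mathfrak S_k$-module $L^{(x-1,y)}$ to $\mathfrak S_{k-1}$. By (H1) and (H3) for $\xi=1$, the trivial module occurs in the restriction with multiplicity $\sum_{z\ge0}\theta_z(c_z+c_{z+1})$. This is at most its multiplicity in the restriction of $S^{(x-1,y)}$, which is $\theta_y+\theta_{y-1}=0$.

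So the sum in (5) equals $-(c_0+c_1)=1$. Therefore $\langle E_0\rangle=1$. ∎

**Example.** For $\ell=5$, the pair $(10,7)$ is admissible, and the proof gives
$$\begin{aligned}[L^{(18,13,1)}]={}&(18,13,1)-(22,9,1)+(28,3,1)-(18,14)-(20,12)\\&+(21,11)+(23,9)-(28,4)-(30,2)+(31,1)+(32).\end{aligned}$$

This first family never has $k\equiv-1\pmod\ell$. To reach that congruence class we need a computation for the symmetric group.

**3.2.3 Lemma.** *Let $(x,y)$ be admissible with $y\equiv-1\pmod\ell$, and put $\chi=(x-2,y-1,1)$. For $\xi=1$, write $[L^\chi]$ in the Specht basis. Then the coefficients of the partitions with at most two parts sum to $1$.*

*Proof.* Let $A$ be the linear form that sums these coefficients. Put $\beta=(x-2,y-1)$, $N=x+y$ and $i=-2$. By (H3),
$$[L^\beta]=\sum_{z\ge1}c_z\,[S^{(N-2-z,z-1)}].$$
The partitions that occur lie in one block, so $c_z\neq0$ implies $\{z,N-z\}\equiv\{0,-1\}\pmod\ell$. Each of them therefore has exactly one addable $i$-node in its first two rows. All partitions obtained by adding an $i$-node to them are $\ell$-regular. By (H1) and (2),
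$$A(\operatorname{ind}_iL^\beta)=\sum_{z\ge1}c_z=1 .$$

The partition $\beta$ has addable $i$-nodes in rows 1 and 3, and no removable $i$-node. Put $\gamma=(x-1,y-1)$. By (H2) and 3.1.3, the module $\operatorname{ind}_iL^\beta$ contains $L^\gamma$ twice and $L^\chi$ once. Any other factor $L^\mu$ occurs in $S^\gamma$ and has $\varphi_i(\mu)=0$.

If $\mu$ has two nonzero parts, its addable $i$-node $(3,1)$ is never cancelled, so $\varphi_i(\mu)>0$. The trivial module does not occur in $S^\gamma$, because $N-1\not\succeq y-1$. Hence
$$[\operatorname{ind}_iL^\beta]=[L^\chi]+2[L^\gamma].$$
Finally $\ell\mid\binom{x}{y-1}$, so Lemma 3.1.2 for the pair $(x,y-1)$ gives $A(L^\gamma)=0$. ∎

**3.2.4 Proposition.** *If $(x,y)$ is admissible and $y\equiv-1\pmod\ell$, then $\lambda'=(2x-1,2y-1,2)$ is mixed, with $k=x+y$.*

*Proof.* Here $x\ge y+\ell+1\ge y+4$, so again $2(x-1)>k$. Use the notation of 3.2.1 with this value of $k$, so that $\lambda'=P_y$.

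Write $\langle\mu\rangle$ for the coefficient of $\mu$ in $[L^{\lambda'}]$ in the Specht basis, with value $0$ if $\mu$ is singular or undefined. The partitions that occur dominate $\lambda'$ and have empty $2$-core. So they are among the $E_z,O_z,U_z,P_z,Q_z$ with $z\le y+1$.

Keep $\lambda$, $V$ and $\chi$ as above. By (H2),
$$\operatorname{res}_0L^{\lambda'}=L^{\hat\chi},\qquad \operatorname{res}_1L^{\lambda'}=L^V,\qquad \operatorname{res}_0L^V=L^\lambda .$$
We saw in 3.2.2 that $\operatorname{res}_1L^V=0$ and $\operatorname{res}_0L^\lambda=0$. Hence $\operatorname{res}_1^2$ and $\operatorname{res}_0^2\operatorname{res}_1$ both kill $L^{\lambda'}$.

Apply $\operatorname{res}_1^2$, $\operatorname{res}_0^2\operatorname{res}_1$ and $\operatorname{res}_0$ to the expansion of $[L^{\lambda'}]$. Every resulting partition $\mu$ has $\mu_1-\mu_2$ and $\mu_2-\mu_3$ odd. These partitions are $2$-regular, so we may compare coefficients.

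The coefficient of $(2k-2z-1,2z-2,1)$ under the first operator gives
$$\langle U_z\rangle+\langle P_z\rangle+\langle Q_z\rangle=0\qquad(z\ge2).\tag{6}$$
The coefficient of $(2k-2z-2,2z-1)$ under the second gives
$$\langle E_z\rangle+\langle O_{z+1}\rangle+\langle U_z\rangle+\langle P_z\rangle+\langle U_{z+1}\rangle+\langle Q_{z+1}\rangle=0\qquad(z\ge1).\tag{7}$$
Under the third, sum the coefficients of the $B_z$. By (H4) and Lemma 3.2.3,
$$\sum_{z\ge1}\bigl(\langle E_z\rangle+\langle O_z\rangle+\langle U_z\rangle\bigr)=1.\tag{8}$$
Subtract all the relations (7) from (8), and add all the relations (6). What remains is $\langle O_1\rangle=1$.

Now apply $\operatorname{res}_0\operatorname{res}_1$ to the expansion of $[L^{\lambda'}]$. This gives an expression for $[L^\lambda]$ as a combination of Specht modules. In it, the hooks with one, two and three parts have the coefficients
$$\langle E_0\rangle+\langle O_1\rangle,\qquad \langle E_1\rangle+\langle O_2\rangle+\langle U_1\rangle,\qquad \langle U_1\rangle+\langle U_2\rangle+\langle Q_2\rangle .$$
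Since $\langle U_1\rangle=\langle P_1\rangle=0$, relation (7) for $z=1$ shows that the last two sum to zero. By (∗) and Proposition 3.2.2, all three sum to $2$. Hence $\langle E_0\rangle=1$. ∎

## 4. Proofs of the main statements

**4.1 Lemma.** *Every $N\ge14\ell$ with $N\not\equiv0,1\pmod\ell$ is the sum $x+y$ of an admissible pair.*

*Proof.* Write $N=M\ell+t$ with $2\le t\le\ell-1$ and $M\ge14$. Take
$$x=(M-j)\ell,\qquad y=j\ell+t,\qquad 1\le j\le6 .$$
Then $x\ge y+2$. By Lucas's theorem, the pair is admissible as soon as
$$\ell\nmid\binom{M-j-1}{j}\qquad\text{and}\qquad M\not\succeq j .$$
We choose $j$ as follows.

- If $M\not\equiv1,2\pmod\ell$, take $j=1$. The binomial coefficient is $M-2$.
- If $\ell\ge5$ and $M\equiv1$, take $j=2$. The binomial coefficient is congruent to $3$.
- If $\ell\ge5$ and $M\equiv2$, take $j=3$. The binomial coefficient is congruent to $-4$.
- If $\ell=3$ and $3\nmid M$, put $M'=\lfloor M/3\rfloor$. Take $j=3j'$, where $j'=2$ if $M'\equiv1\pmod3$ and $j'=1$ otherwise. The binomial coefficient is congruent to $\binom{M'-j'}{j'}\not\equiv0$.

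In each case $j$ has a single nonzero digit, and it differs from the corresponding digit of $M$. ∎

**4.2 *Proof of Theorem 1.2.1.*** Let $k\ge14\ell$ be prime to $\ell$. If $k\not\equiv-1\pmod\ell$, apply 4.1 with $N=k+1$, and then 3.2.2. If $k\equiv-1$, apply 4.1 with $N=k$, and then 3.2.4. For $\ell\ge5$ and $k=3\ell+1$, apply 3.2.2 to the admissible pair $(2\ell,\ell+2)$. In every case, $2k$ has a mixed partition.

Write $\mathrm{LJ}[\delta_{ek}(\rho)]=\eta[\tau]$ with $\eta=\pm1$. For each $0<b<e$, Proposition 2.3.2 gives an irreducible $\pi_b$ with
$$\mathrm{LJ}[\pi_b]=\eta\bigl([\tau]-[\tau\nu^b]\bigr).$$
The representations $\delta_{ek}(\rho)$ and $\delta_{ek}(\rho\nu^b)$ have different Jacquet modules. By the bijection in 1.1.1, $\tau\not\simeq\tau\nu^b$.

If $\eta=1$, take $b\equiv j-i$ and $\pi=\pi_b\nu^i$. If $\eta=-1$, take $b\equiv i-j$ and $\pi=\pi_b\nu^j$. Twisting by $\nu$ does not change this supercuspidal support. ∎

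**4.3 *Proof of Corollary 1.2.2.*** The positive assertions are [D1, 3.2.5]. Suppose $o>1$. The theorem, applied to the trivial character of $G_1$, completes the proof of (1).

For (2), suppose also that $o\mid d$. Write $d=mok$, where $m$ is a power of $\ell$ and $k\ge14\ell$ is prime to $\ell$. Choose a supercuspidal representation $\rho$ of $G_m$, for example one of level zero [V1, III].

If $\rho\nu^i\simeq\rho$, comparing central characters gives $q^{im}\equiv1\pmod\ell$. Since $o$ is prime to $\ell$, this forces $o\mid i$. Thus $e=o$, and the theorem applies to $G_d$. ∎

## References

- **[Br]** J. Brundan, Modular branching rules and the Mullineux map for Hecke algebras of type A, *Proc. London Math. Soc.* 77 (1998).
- **[BK]** J. Brundan and A. Kleshchev, Blocks of cyclotomic Hecke algebras and Khovanov–Lauda algebras, *Invent. Math.* 178 (2009).
- **[CR]** J. Chuang and R. Rouquier, Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification, *Ann. of Math.* 167 (2008).
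- **[D1]** J.-F. Dat, Un cas simple de correspondance de Jacquet-Langlands modulo ℓ, with an appendix by M.-F. Vignéras, arXiv:1006.5371.
- **[D2]** J.-F. Dat, Théorie de Lubin-Tate non abélienne ℓ-entière, arXiv:1011.1887.
- **[DJ]** R. Dipper and G. James, Representations of Hecke algebras of general linear groups, *Proc. London Math. Soc.* 52 (1986).
- **[Do]** S. Donkin, *The $q$-Schur Algebra*, LMS Lecture Note Series 253, 1998.
- **[J1]** G. James, *The Representation Theory of the Symmetric Groups*, Lecture Notes in Math. 682, 1978.
- **[J2]** G. James, *Representations of General Linear Groups*, LMS Lecture Note Series 94, 1984.
- **[JW]** G. James and A. Williams, Decomposition numbers of symmetric groups by induction, *J. Algebra* 228 (2000).
- **[KL]** M. Khovanov and A. Lauda, A diagrammatic approach to categorification of quantum groups I, *Represent. Theory* 13 (2009).
- **[K]** A. Kleshchev, *Linear and Projective Representations of Symmetric Groups*, Cambridge Tracts in Math. 163, 2005.
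- **[LW]** G. Lusztig and G. Williamson, Billiards and tilting characters for $\mathrm{SL}_3$, *SIGMA* 14 (2018).
- **[Mak]** R. Maksimau, Categorical representations and KLR algebras, *Algebra Number Theory* 12 (2018); arXiv:1901.11026.
- **[Mat]** A. Mathas, *Iwahori–Hecke Algebras and Schur Algebras of the Symmetric Group*, University Lecture Series 15, 1999.
- **[MS1]** A. Mínguez and V. Sécherre, Types modulo ℓ pour les formes intérieures de $\mathrm{GL}_n$ sur un corps local non archimédien, *Proc. London Math. Soc.* 109 (2014).
- **[MS2]** A. Mínguez and V. Sécherre, Représentations lisses modulo ℓ de $\mathrm{GL}_m(D)$, *Duke Math. J.* 163 (2014).
- **[MS3]** A. Mínguez and V. Sécherre, Correspondance de Jacquet-Langlands locale et congruences modulo ℓ, *Invent. Math.* 208 (2017).
- **[P]** A. Parker, Some remarks on a result of Jensen and tilting modules for $\mathrm{SL}_3(k)$ and $q$-$\mathrm{GL}_3(k)$, arXiv:0809.2249.
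- **[R]** R. Rouquier, 2-Kac–Moody algebras, arXiv:0812.5023.
- **[V1]** M.-F. Vignéras, *Représentations ℓ-modulaires d'un groupe réductif $p$-adique avec $\ell\neq p$*, Progress in Math. 137, 1996.
- **[V2]** M.-F. Vignéras, Induced $R$-representations of $p$-adic reductive groups, *Selecta Math.* 4 (1998).
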